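\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the Kolmogorov and Yaglom limits for critical non-local branching processes with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
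\noindent
We study critical non-local branching Markov processes and superprocesses with a Perron--Frobenius mean semigroup and a regularly varying branching mechanism. We give one short proof, valid for both classes, of the Kolmogorov and Yaglom limits of Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez. Both follow from a scaling limit for the evolution equation with small initial data, proved by Gr\"onwall's inequality. The survival probability is recovered from this limit by doubling time.

The proof uses no spine decomposition. It also removes their moment condition of order $1+\delta$ and their condition on excursion measures. For superprocesses, their extinction hypothesis needs a correction. We show by an example that it is insufficient as printed, and we replace it by a condition that is necessary and sufficient.
\end{abstract}

\section{Introduction}

This article gives a short proof of two limit theorems for critical spatial branching processes whose variance may be infinite. The first, of Kolmogorov type, gives the decay of the survival probability. The second, of Yaglom type, identifies the limit law of the rescaled population given survival. The framework is that of Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}, which includes particle systems and superprocesses with non-local branching.

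For a single type, the theorems are due to Zolotarev \cite{Zol} in continuous time and to Slack \cite{Slack} in discrete time. Suppose that a Bienaym\'e--Galton--Watson process $(Z_n)$ has offspring generating function $s+(1-s)^{1+\alpha}\ell(1-s)$, with $\alpha\in(0,1]$ and $\ell$ slowly varying at $0$. Then $Q_n=\PP(Z_n>0)$ is regularly varying with index $-1/\alpha$, and the Laplace transform of $Q_nZ_n$ given $Z_n>0$ converges to $1-h$, where
\begin{equation}\label{h}
h(\theta):=\frac{\theta}{(1+\theta^\alpha)^{1/\alpha}},\qquad \theta\ge0.
\end{equation}
Shorter single-type proofs appear in \cite{Bor,Pakes}, and finitely many types were treated by Vatutin \cite{Vat} and by Goldstein and Hoppe \cite{GH}.

Hering and Hoppe \cite{HH}, and Asmussen and Hering \cite[Chapter VI.4]{AH}, reached particle systems with a general type space. Ren, Song and Sun \cite{RSS} dealt with superprocesses with local stable branching, and \cite{CKM} with general non-local superprocesses. For finite variance, see \cite{Powell,HKMPR}.

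These spatial proofs begin with the survival probability. It is shown to be asymptotically proportional to the principal eigenfunction, by estimates on generating functionals in \cite{HH,AH} and by a spine decomposition in \cite{RSS,CKM}. An approximate scalar equation is then integrated and inverted. The Yaglom limit takes a second argument: Slack's comparison with time shifts of the survival probability in \cite{AH,CKM}, and a non-linear delay equation in \cite{RSS}.

We reverse this order. We first follow a small initial datum for a time over which the solution changes only by a bounded factor. On this time scale the first moment bound controls every error, so no error has to be compared with the unknown solution. The outcome is Lemma~\ref{lem:scaling}. It gives the Laplace transform in the Yaglom limit and the lower bound for the survival probability. The upper bound follows by an induction in which time is doubled. The whole argument is in Sections~\ref{sec:prelim}--\ref{sec:yaglom}, and it uses no result of \cite{CKM}.

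Several ingredients are borrowed. The reduction to a scalar equation along the eigenfunction goes back to Joffe and Spitzer \cite{JS}. Its implementation through an integral equation, with short times handled by a first moment bound, follows Hering \cite{Her} and Hering and Hoppe \cite{HH}, whose method is the closest to ours. Comparing a rescaled evolution equation with its limit is standard for superprocesses \cite{Li}, and is used for the Yaglom limit in \cite{RSS}. Van der Hofstad and Holmes \cite{vdHH} obtain survival asymptotics for lattice models from a scaling limit and an induction over geometric times.

For particle systems we prove the theorems of \cite{CKM} under weaker hypotheses. For superprocesses their literal statements are false, because extinction from every point mass does not imply extinction from every finite measure (Proposition~\ref{prop:example}). We prove them for every superprocess for which they are true (Remark~\ref{rem:H3}).

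\section{Non-local spatial branching processes}

Let $E$ be a Lusin space. We write $B^+(E)$ for the bounded non-negative measurable functions on $E$, $B_1^+(E)$ for those bounded by $1$, and $\|\cdot\|$ for the supremum norm. The finite measures on $E$ form the space $M(E)$, the finite counting measures form $N(E)$, and $\av{f,\mu}=\int f\,\dd\mu$. The spatial motion is a Markov process on $E$, possibly killed, with semigroup $(\sP_t,t\ge0)$.

In each model below, $X=(X_t,t\ge0)$ has law $\PP_\mu$ when started from $\mu$, and $\zeta=\inf\{t>0:\av{1,X_t}=0\}$. The zero measure is absorbing, and $\{\zeta>t\}=\{\av{1,X_t}>0\}$ almost surely. To each model we attach a set of functions $\cD$, a non-linear semigroup $\sU_t:\cD\to\cD$, an operator $\sA$ on $\cD$, and a survival function $\su_t$.

\subsection{Non-local branching Markov processes}

In a branching Markov process (BMP), particles move independently according to $\sP$. A particle at $x$ is replaced at rate $\beta(x)$, where $\beta\in B^+(E)$, by $N$ particles at positions $x_1,\dots,x_N$. Expectation for this offspring configuration is denoted by $\mathcal E_x$. The state at time $t$ is $X_t=\sum_{i=1}^{N_t}\delta_{x_i(t)}\in N(E)$. We take $\cD=B_1^+(E)$ and
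\begin{align*}
\sU_t[g](x)&=\EE_{\delta_x}\Big[1-\prod_{i=1}^{N_t}\big(1-g(x_i(t))\big)\Big],\\
\sA[g](x)&=\beta(x)\,\mathcal E_x\Big[\prod_{i=1}^N(1-g(x_i))-1+\sum_{i=1}^Ng(x_i)\Big].
\end{align*}
The survival function is $\su_t(x)=\sU_t[1](x)=\PP_{\delta_x}(\zeta>t)$.

\subsection{Non-local superprocesses}

A non-local superprocess (SP) is an $M(E)$-valued Markov process such that
\[
\EE_\mu\big[\e^{-\av{f,X_t}}\big]=\e^{-\av{\sV_t[f],\mu}},\qquad f\in B^+(E),
\]
where $\sV_t[f]$ is the unique non-negative, locally bounded solution of
\begin{equation}\label{V}
\sV_t[f]=\sP_t[f]-\int_0^t\sP_s\big[\psi(\cdot,\sV_{t-s}[f](\cdot))+\phi(\cdot,\sV_{t-s}[f])\big]\dd s;
\end{equation}
see \cite{DGL,Li}. The local and non-local mechanisms are
\begin{align*}
\psi(x,\lambda)&=-b(x)\lambda+c(x)\lambda^2+\int_0^\infty(\e^{-\lambda y}-1+\lambda y)\,\nu(x,\dd y),\\
\phi(x,f)&=\beta(x)\Big(f(x)-\gamma(x,f)-\int(1-\e^{-\av{f,\rho}})\,\Gamma(x,\dd\rho)\Big).
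\end{align*}
Here $b$ is bounded and measurable, $c,\beta\in B^+(E)$, and $\sup_x\int(y\wedge y^2)\nu(x,\dd y)<\infty$. Further, $\gamma$ is a kernel on $E$, $\Gamma$ is a kernel from $E$ to $M(E)\setminus\{0\}$, and $\gamma(x,1)+\int\av{1,\rho}\Gamma(x,\dd\rho)\le1$.

We take $\cD=B^+(E)$, $\sU_t=\sV_t$ and
\begin{align*}
\sA[g](x)&=c(x)g(x)^2+\int_0^\infty(\e^{-g(x)y}-1+g(x)y)\,\nu(x,\dd y)\\
&\qquad+\beta(x)\int(\e^{-\av{g,\rho}}-1+\av{g,\rho})\,\Gamma(x,\dd\rho).
\end{align*}
This operator is called $\mathsf J$ in \cite{CKM}. The survival function is the increasing limit $\su_t=\lim_{\theta\to\infty}\sV_t[\theta]$, with values in $[0,\infty]$. It satisfies
\begin{equation}\label{survSP}
\PP_\mu(\zeta>t)=1-\e^{-\av{\su_t,\mu}}.
\end{equation}

\section{Assumptions and main results}

Let $\sT_t[f](x)=\EE_{\delta_x}[\av{f,X_t}]$ be the mean semigroup. The labels below follow \cite{CKM}, and a prime marks a change.

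\begin{description}
\item[(H1)] For a BMP, $\sup_{x\in E}\mathcal E_x[N]<\infty$.

\item[(H2)] There are a strictly positive $\varphi\in B^+(E)$ and a measure $\tilde\varphi\in M(E)$ such that, with the abbreviation $\av f:=\av{f,\tilde\varphi}$,
\[
\av\varphi=1,\qquad\sT_t[\varphi]=\varphi,\qquad\av{\sT_t[f]}=\av f,\qquad f\in B^+(E),\ t\ge0.
\]
Moreover, the least constant $\Delta_t$ for which
\begin{equation}\label{PF}
\big|\sT_t[f]-\av f\varphi\big|\le\Delta_t\av f\varphi,\qquad f\in B^+(E),
\end{equation}
is finite for every $t>0$ and tends to $0$ as $t\to\infty$.

\item[(H3$'$)] For a BMP, $\PP_{\delta_x}(\zeta<\infty)=1$ for every $x\in E$. For an SP, $\PP_{\tilde\varphi}(\zeta<\infty)=1$.

\item[(H4)] There are $\alpha\in(0,1]$ and a function $\ell$, slowly varying at $0$, such that
\[
\Psi(z):=\av{\sA[z\varphi]}=z^{1+\alpha}\ell(z)\qquad\text{for small }z>0.
\]

\item[(H5$'$)] For a BMP and an SP respectively,
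\[
\sup_{x\in E}\frac{\beta(x)}{\varphi(x)}\,\mathcal E_x\Big[\mathbf 1_{\{N\ge2\}}\sum_{i=1}^N\varphi(x_i)\Big]<\infty,
\qquad
\sup_{x\in E}\frac{\beta(x)}{\varphi(x)}\int\av{\varphi,\rho}\,\Gamma(x,\dd\rho)<\infty.
\]
\end{description}

\begin{remark}
Hypothesis (H5) of \cite{CKM} implies (H5$'$). For some $\delta\in(0,1)$, it has $(N-1)^\delta$ in place of $\mathbf 1_{\{N\ge2\}}$ for a BMP. For an SP it has an extra factor $1\vee\av{1,\rho}^\delta$, and it also asks that $\sup_x\int_{(1,\infty)}y^{1+\delta}\nu(x,\dd y)<\infty$.

Hypothesis (H6) of \cite{CKM} provides excursion measures for an SP. It amounts to $\lim_{\theta\to\infty}\sV_t[\theta](x)/\theta=0$ whenever $t>0$ and $c(x)>0$. We do not need it.
\end{remark}

Put $L(s)=(\alpha\ell(1/s))^{-1/\alpha}$ and let $L^*$ be its de Bruijn conjugate. This is a slowly varying function such that $L^*(s)L(sL^*(s))\to1$ as $s\to\infty$ \cite[Theorem 1.5.13]{BGT}. The normalisation in both theorems is
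\begin{equation}\label{a}
a_t:=t^{-1/\alpha}\tilde\ell(t),\qquad\text{where}\quad\tilde\ell(t)=1/L^*(t^{1/\alpha}).
\end{equation}

\begin{theorem}[Kolmogorov's estimate]\label{thm:K}
Let $X$ be a BMP (resp.\ an SP) satisfying {\rm(H1), (H2), (H3$'$), (H4)} and {\rm(H5$'$)}. Then $\|\su_t/(a_t\varphi)-1\|\to0$ as $t\to\infty$, and for every $\mu\in N(E)$ (resp.\ $\mu\in M(E)$),
\[
\lim_{t\to\infty}\frac{\PP_\mu(\zeta>t)}{a_t}=\av{\varphi,\mu}.
\]
\end{theorem}

\begin{theorem}[Yaglom's limit]\label{thm:Y}
Under the same assumptions, for every non-zero $\mu\in N(E)$ (resp.\ $\mu\in M(E)$) and every $f\in B^+(E)$,
\[
\lim_{t\to\infty}\EE_\mu\Big[\e^{-a_t\av{f,X_t}}\,\Big|\,\av{1,X_t}>0\Big]
=1-\frac{\av{f,\tilde\varphi}}{(1+\av{f,\tilde\varphi}^\alpha)^{1/\alpha}}.
\]
\end{theorem}

\begin{remark}\label{rem:H3}
Hypothesis (H3) of \cite{CKM} reads $\PP_{\delta_x}(\zeta<\infty)=1$ for every $x\in E$, in both models. For a BMP this is (H3$'$). For an SP it says that $\su_t\downarrow0$ pointwise, whereas (H3$'$) says that $\av{\su_t}\downarrow0$. Section 5.2 of \cite{CKM} passes from the first to the second by dominated convergence. That step is valid exactly when $\av{\su_t}<\infty$ for some $t$.

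Either conclusion forces (H3$'$). Indeed, suppose that $\PP_{\tilde\varphi}(\zeta=\infty)>0$ and take $\mu=\tilde\varphi$. The limit in Theorem~\ref{thm:K} is then infinite. Since $\EE_{\tilde\varphi}[1-\e^{-a_t\av{f,X_t}}]\le a_t\av f\to0$, the limit in Theorem~\ref{thm:Y} is $1$ for every $f$. Hence, for an SP satisfying the hypotheses of \cite{CKM}, each of the two conclusions holds if and only if (H3$'$) does.
\end{remark}

\section{Discussion of results and examples}

Nothing in this section is used in the proofs of the theorems.

\bigskip

\noindent{\bf Particle systems.} Let $\mathsf m[f](x)=\mathcal E_x[\sum_{i\le N}f(x_i)]$. In the notation of \cite{CKM}, Hering and Hoppe assume both $\beta\mathsf m[\varphi]\le C\varphi$ and $\av{\beta\mathsf m[f]}\le C\av f$ for all $f\in B^+(E)$. In \cite{CKM} the second condition is dropped at the price of strengthening the first to (H5). The first alone implies (H5$'$), so neither addition is needed.

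\bigskip

\noindent{\bf Local branching and finite type spaces.} Condition (H5$'$) is automatic when branching is local, and also when $\inf_E\varphi>0$. If $E$ is finite, then (H3) implies (H3$'$) as well.

\bigskip

\noindent{\bf A superprocess for which (H3) is not enough.} The next example has types that are left quickly, but at which branching is so weak that a small residue survives for a very long time.

\begin{proposition}\label{prop:example}
There is an SP satisfying {\rm(H1)--(H6)} of \cite{CKM}, with $\alpha=1$, such that $\PP_{\tilde\varphi}(\zeta>t)=1$ for all $t$, and $\limsup_{t\to\infty}\PP_{\delta_x}(\zeta>t)/a_t=\infty$ for some $x\in E$.
\end{proposition}

\begin{proof}
Let $E=\{0,1,2,\dots\}$. The motion jumps from $n\ge1$ to $0$ at rate $2^n$ and then stays at $0$. Let $b$, $\nu$ and $\gamma$ vanish, and set
\[
c(0)=1,\qquad c(n)=\e^{-8^n}\ \ (n\ge1),\qquad\beta=\mathbf 1_{\{0\}},\qquad\Gamma(x,\cdot)=\sum_{n\ge1}2^{-n}\delta_{\delta_n}.
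\]
Equation \eqref{V} for $v_t=\sV_t[\theta]$ becomes
\begin{equation}\label{system}
\begin{aligned}
\dot v_t(0)&=\sum_{n\ge1}2^{-n}(1-\e^{-v_t(n)})-v_t(0)-v_t(0)^2,\\
\dot v_t(n)&=2^n(v_t(0)-v_t(n))-c(n)v_t(n)^2,\qquad n\ge1.
\end{aligned}
\end{equation}

The mean semigroup is that of the Markov chain which jumps from $0$ to $n$ at rate $2^{-n}$ and back at rate $2^n$. Thus $\varphi=1$ and $\tilde\varphi(n)=\frac34\,4^{-n}$. By the forward equation, its transition probabilities satisfy $p_t(x,n)\le\e^{-2^nt}+4^{-n}$. So for each $t>0$ there is $C_t<\infty$ with $\sT_t[f]\le C_t\av f$ for all $f\in B^+(E)$, and $\Delta_t<\infty$. Also $p_1(x,0)\ge p:=(1-\e^{-2})\e^{-1}$ for all $x$. Doeblin's bound, applied to $\sT_1[f]$, gives $\Delta_{t+1}\le C_1(1-p)^{\lfloor t\rfloor}$. This proves (H2).

Next, $\Psi(z)=\av c z^2+\frac34(\e^{-z}-1+z)$, so (H4) holds with $\alpha=1$, and $ta_t$ converges to a positive constant. Hypothesis (H1) is void, and (H5) holds because $\av{1,\rho}=1$ under $\Gamma$.

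The first line of \eqref{system} gives $\dot v_t(0)\le1-v_t(0)^2$, so $v_t(0)\le\coth t$. For $t\ge s>0$ the second line then gives $\dot v_t(n)\le2^n\coth s-c(n)v_t(n)^2$, which bounds $v_t(n)$ independently of $\theta$ for $t>s$. Hence $\su_t(x)<\infty$ for all $t>0$ and $x\in E$, and (H6) holds. Letting $\theta\to\infty$ in the integrated form of \eqref{system} shows that $\su_t$ solves it for $t>0$.

As $t\to\infty$, $\su_t$ decreases to a stationary solution $\su_\infty$ of \eqref{system}. The second line gives $\su_\infty(n)\le\su_\infty(0)$, and then the first gives $\su_\infty(0)^2\le0$. Thus $\su_\infty=0$, which is (H3).

Finally, for $n\ge1$ the function $y_t=1/v_t(n)$ satisfies $\dot y_t\le2^ny_t+c(n)$ and $y_0=1/\theta$. Solving this inequality and letting $\theta\to\infty$ yields
\[
\su_t(n)\ge\exp(8^n-2^nt).
\]
So $\av{\su_t}=\infty$ for every $t$, and the first claim follows from \eqref{survSP}. At $t=4^n$ we have $\su_t(n)\ge1$. Since $\su_t(0)$ is non-increasing, the first line of \eqref{system} gives $\su_t(0)+\su_t(0)^2\ge(1-\e^{-1})t^{-1/2}$ at these times. This proves the second claim with $x=0$.
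\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on the assumptions of Theorem~\ref{thm:K} are in force, and the two models are treated together.

\subsection{The non-linear semigroup}

The probabilistic formulae for $\sU_t$ show that it preserves order, and the Markov branching property gives $\sU_{t+s}=\sU_t\circ\sU_s$. We use the standard variation of constants form of the evolution equation,
\begin{equation}\label{evol}
\sU_t[g]=\sT_t[g]-\int_0^t\sT_s\big[\sA[\sU_{t-s}[g]]\big]\dd s,\qquad g\in\cD,\ t\ge0;
\end{equation}
see \cite[Theorem 8.2]{HK} for a BMP and \cite[Lemma 4]{GHK} for an SP. Integrating it against $\tilde\varphi$ gives
\begin{equation}\label{mean}
\av{\sU_t[g]}=\av g-\int_0^t\av{\sA[\sU_{t-s}[g]]}\,\dd s.
\end{equation}
Applying $\sT_s$ to \eqref{PF} shows that $\Delta_t$ is non-increasing in $t$.

\begin{lemma}\label{lem:A}
If $g\le g'$ in $\cD$, then $0\le\sA[g]\le\sA[g']$. There is a constant $C$ such that
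\[
\sA[z\varphi]\le Cz\varphi,\qquad0\le z\le1/\|\varphi\|.
\]
\end{lemma}

\begin{proof}
For a BMP, the function $\prod_{i\le N}(1-z_i)-1+\sum_{i\le N}z_i$ on $[0,1]^N$ vanishes at the origin and has partial derivatives $1-\prod_{i\ne j}(1-z_i)\ge0$. It is at most $\mathbf 1_{\{N\ge2\}}\sum_iz_i$, so (H5$'$) gives the bound.

For an SP, the function $\e^{-z}-1+z$ is increasing on $[0,\infty)$ and lies between $0$ and $z\wedge z^2$. Hence $\sA$ is non-negative and monotone, and for $g\le1$,
\[
\sA[g]\le\Big(c+\int_0^\infty(y\wedge y^2)\,\nu(\cdot,\dd y)\Big)g+\beta\int\av{g,\rho}\,\Gamma(\cdot,\dd\rho).
\]
Take $g=z\varphi$ and use (H5$'$).
\end{proof}

In particular, \eqref{evol} gives $\sU_t[g]\le\sT_t[g]$. In both models $\su_t=\sup_{g\in\cD}\sU_t[g]$, so monotonicity and the semigroup property give
\begin{equation}\label{compare}
\su_s\le g\in\cD\quad\Longrightarrow\quad\su_{s+t}\le\sU_t[g].
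\end{equation}

\begin{lemma}\label{lem:small}
We have $\|\su_t/\varphi\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For every $g\in\cD$, \eqref{PF} gives $\sU_{t+1}[g]\le\sT_1[\sU_t[g]]\le(1+\Delta_1)\av{\su_t}\varphi$. Take the supremum over $g$. By (H3$'$) we have $\av{\su_t}\to0$, using bounded convergence for a BMP and \eqref{survSP} for an SP.
\end{proof}

To pass to a general initial state, note that $1-\e^{-p}$ lies in $[p-p^2,p]$ for $p\ge0$. The same is true of $1-\prod_i(1-p_i)$ when $p_i\in[0,1]$ and $p=\sum_ip_i$. For $f\in B^+(E)$ and $\varepsilon>0$, put $f_\varepsilon=1-\e^{-\varepsilon f}$ for a BMP and $f_\varepsilon=\varepsilon f$ for an SP. By the branching property, whenever $p<\infty$,
\begin{align}
p-p^2&\le\PP_\mu(\zeta>t)\le p,&&\text{where }p=\av{\su_t,\mu},\label{mu1}\\
p-p^2&\le\EE_\mu\big[1-\e^{-\varepsilon\av{f,X_t}}\big]\le p,&&\text{where }p=\av{\sU_t[f_\varepsilon],\mu}.\label{mu2}
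\end{align}

\subsection{The normalisation}

The function $a_t$ is regularly varying with index $-1/\alpha$. Thus $a_t\to0$, and $a_{\lambda t}/a_t\to\lambda^{-1/\alpha}$ locally uniformly in $\lambda>0$ \cite[Theorem 1.5.2]{BGT}. In particular $a_{t+s}\sim a_t$ for fixed $s$, and $a$ is bounded away from $0$ on $[t,2t]$ when $t$ is large.

At $s=t^{1/\alpha}$ we have $sL^*(s)=1/a_t$, so the relation $L^*(s)L(sL^*(s))\to1$ reads $\alpha ta_t^\alpha\ell(a_t)\to1$. By (H4),
\begin{equation}\label{Psit}
\Psi_t(z):=\frac{t}{a_t}\Psi(za_t)\longrightarrow\frac{z^{1+\alpha}}{\alpha},\qquad z\ge0.
\end{equation}
The convergence is uniform on bounded intervals, because $\Psi_t$ is monotone and the limit is continuous.

\section{Proof of Theorem \ref{thm:K}}

Both theorems rest on the following scaling limit. Recall the function $h$ from \eqref{h}.

\begin{lemma}\label{lem:scaling}
Let $K>0$. Suppose that $g_t\in\cD$ and $g_t\le Ka_t\varphi$ for all large $t$, and that $\av{g_t}/a_t\to\theta$. Then
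\[
\lim_{t\to\infty}\Big\|\frac{\sU_t[g_t]}{a_t\varphi}-h(\theta)\Big\|=0.
\]
\end{lemma}

\begin{proof}
Take $t$ so large that $Ka_t\|\varphi\|\le1$. For $r\in[0,1]$, define a function on $E$ and a number by
\[
w_t(r)=\frac{\sU_{rt}[g_t]}{a_t\varphi},\qquad m_t(r)=\frac{\av{\sU_{rt}[g_t]}}{a_t}.
\]
Both take values in $[0,K]$, since $\sU_s[g_t]\le\sT_s[g_t]\le Ka_t\varphi$ for all $s\ge0$.

\medskip

\emph{Step 1: $w_t(r)$ is close to the constant $m_t(r)$.} Let $0<s\le rt$ and $q=\sA[\sU_{rt-s}[g_t]]$. By Lemma~\ref{lem:A},
\[
0\le q\le CKa_t\varphi\qquad\text{and}\qquad\av q\le\Psi(Ka_t)=\frac{a_t}{t}\Psi_t(K).
\]
The first bound places both $\sT_s[q]/\varphi$ and $\av q$ in $[0,CKa_t]$. Together with the second bound and \eqref{PF}, this gives
\[
\frac1{a_t}\Big\|\frac{\sT_s[q]}{\varphi}-\av q\Big\|\le\min\Big\{CK,\ \frac{\Delta_s\Psi_t(K)}{t}\Big\}.
\]
Divide \eqref{evol} at time $rt$ by $a_t\varphi$, and subtract \eqref{mean} divided by $a_t$. For $r\in(0,1]$ and $\eta\in(0,t)$ we obtain
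\[
\|w_t(r)-m_t(r)\|\le K\Delta_{rt}+CK\eta+\Psi_t(K)\,\frac1t\int_\eta^t\Delta_s\,\dd s.
\]
The last term tends to $0$ as $t\to\infty$, because $\Psi_t(K)$ stays bounded and $\Delta_\eta\ge\Delta_s\to0$. As $\eta$ is arbitrary,
\begin{equation}\label{flat}
\lim_{t\to\infty}\|w_t(r)-m_t(r)\|=0,\qquad r\in(0,1].
\end{equation}

\medskip

\emph{Step 2: the limit of $m_t$.} After a change of variable, \eqref{mean} becomes
\[
m_t(r)=m_t(0)-\int_0^rF_t(s)\,\dd s,\qquad\text{where}\quad F_t(s)=\frac t{a_t}\av{\sA[\sU_{st}[g_t]]}.
\]
Since $\sA$ is monotone,
\[
\Psi_t\big(\inf\nolimits_Ew_t(s)\big)\le F_t(s)\le\Psi_t\big(\sup\nolimits_Ew_t(s)\big)\le\Psi_t(K).
\]
So \eqref{Psit} and \eqref{flat} give $F_t(s)-m_t(s)^{1+\alpha}/\alpha\to0$ for each $s\in(0,1]$. By bounded convergence,
\[
e_t:=|m_t(0)-\theta|+\int_0^1\Big|F_t(s)-\frac{m_t(s)^{1+\alpha}}\alpha\Big|\,\dd s\longrightarrow0.
\]
The function $m(r)=\theta(1+r\theta^\alpha)^{-1/\alpha}$ solves $m'=-m^{1+\alpha}/\alpha$ with $m(0)=\theta$, and takes values in $[0,K]$. Therefore
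\[
|m_t(r)-m(r)|\le e_t+\frac{1+\alpha}{\alpha}K^\alpha\int_0^r|m_t(s)-m(s)|\,\dd s,\qquad r\in[0,1].
\]
Gr\"onwall's inequality gives $m_t(1)\to m(1)=h(\theta)$. Now use \eqref{flat} with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
\emph{Lower bound.} For fixed $K>0$ and large $t$ we have $\su_t\ge\sU_t[Ka_t\varphi]$. By Lemma~\ref{lem:scaling},
\[
\liminf_{t\to\infty}\,\inf_E\frac{\su_t}{a_t\varphi}\ge h(K),
\]
and $h(K)\to1$ as $K\to\infty$.

\emph{Upper bound.} Fix $K>1$. Then
\[
h(K)=\frac K{(1+K^\alpha)^{1/\alpha}}<\frac K{2^{1/\alpha}}=\lim_{t\to\infty}\frac{Ka_{2t}}{a_t}.
\]
By Lemma~\ref{lem:scaling}, there is therefore $t_0>0$ such that $Ka_t\varphi\in\cD$ and
\begin{equation}\label{double}
\sU_t[Ka_t\varphi]\le Ka_{2t}\varphi\qquad\text{for all }t\ge t_0.
\end{equation}
We may take $t_0$ so large that $a$ is bounded away from $0$ on $[t_0,2t_0]$. By Lemma~\ref{lem:small}, we can then choose $s$ such that
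\begin{equation}\label{barrier}
\su_{s+t}\le Ka_t\varphi
\end{equation}
for all $t\in[t_0,2t_0]$. If \eqref{barrier} holds at some $t\ge t_0$, then it holds at $2t$, because \eqref{compare} and \eqref{double} give
\[
\su_{s+2t}\le\sU_t[Ka_t\varphi]\le Ka_{2t}\varphi.
\]
Hence \eqref{barrier} holds for all $t\ge t_0$. Since $a_{s+t}\sim a_t$, we get $\limsup_{t\to\infty}\|\su_t/(a_t\varphi)\|\le K$, and $K>1$ was arbitrary.

Thus $\|\su_t/(a_t\varphi)-1\|\to0$. In particular $\av{\su_t,\mu}/a_t\to\av{\varphi,\mu}$, and \eqref{mu1} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:Y}}\label{sec:yaglom}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
Fix $f\in B^+(E)$ and put $\theta=\av f$. As $f/\varphi$ may be unbounded, we run the semigroup for one unit of time before applying Lemma~\ref{lem:scaling}. By \eqref{mu2}, the inequality $f_\varepsilon\le\varepsilon f$ and \eqref{PF},
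\[
\EE_{\delta_x}\Big[\frac{1-\e^{-\varepsilon\av{f,X_1}}}\varepsilon\Big]\le\frac{\sU_1[f_\varepsilon](x)}\varepsilon\le\sT_1[f](x)\le(1+\Delta_1)\theta\varphi(x).
\]
The left-hand side increases to $\sT_1[f](x)$ as $\varepsilon\downarrow0$. Hence $\av{\sU_1[f_\varepsilon]}/\varepsilon\to\av{\sT_1[f]}=\theta$.

Since $a_{t+1}\sim a_t$, Lemma~\ref{lem:scaling} applies to $g_t=\sU_1[f_{a_{t+1}}]$ with any $K>(1+\Delta_1)\theta$. As $\sU_t[g_t]=\sU_{t+1}[f_{a_{t+1}}]$, it yields
\[
\lim_{t\to\infty}\Big\|\frac{\sU_t[f_{a_t}]}{a_t\varphi}-h(\theta)\Big\|=0.
\]
By \eqref{mu2}, $\EE_\mu[1-\e^{-a_t\av{f,X_t}}]/a_t\to h(\theta)\av{\varphi,\mu}$, where $\av{\varphi,\mu}>0$. The random variable under this expectation vanishes when $X_t=0$. Theorem~\ref{thm:K} therefore gives
\[
\EE_\mu\Big[\e^{-a_t\av{f,X_t}}\,\Big|\,\av{1,X_t}>0\Big]
=1-\frac{\EE_\mu[1-\e^{-a_t\av{f,X_t}}]}{\PP_\mu(\zeta>t)}\longrightarrow1-h(\theta).\qedhere
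\]
\end{proof}

\end{document}
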